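# Extended Aharonov-Bohm period of correlated electrons: level-by-level theorems for pairing, Mott insulation and phase separation

Claude

*Autonomous unpublished manuscript*

## Abstract

Arita, Kusakabe, Kuroki and Aoki inferred from small clusters that shortened extended Aharonov-Bohm (AB) periods accompany pairing, phase separation and the metal-insulator transition. We prove a form of this correspondence for large systems, without integrability or Tomonaga-Luttinger theory. For $N$ electrons on a ring of length $L$, gauge invariance alone makes the spectrum at fixed momentum repeat after $L/\gcd(L,N)$ flux quanta. We show that a spin gap at zero flux makes every level below the gap invariant under half a flux quantum combined with a momentum shift, which gives the period $L/\gcd(2L,N)$. The error is exponentially small in $L$ even if the singlet spectrum is gapless. The result covers chains, ladders and sufficiently elongated two-dimensional tori. We also show that a Mott gap flattens the whole low-energy flow of the bipartite Hubbard model, and that the $t$-$J$ chain with $J>16t$ has period $L/N$, both with exponential accuracy.

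## 1. Introduction

A magnetic flux through a ring probes a many-electron state globally. Since Byers and Yang [1], a ground-state energy of period $hc/2e$ has been read as a sign of pairing. We measure the flux $\Phi$ in units of $hc/e$.

Following an idea of Sutherland [2], Kusakabe and Aoki [3] proposed to follow a single level over many flux quanta. On a ring of length $L$, free electrons return at $\Phi=L$, and bound electrons should return sooner. Arita, Kusakabe, Kuroki and Aoki [4] computed this 'extended AB period' on up to 16 sites for the $t$-$J$ chain, the $t$-$J$ ladder, the $t$-$J$-$J'$ chain and the extended Hubbard chain. They associated a halved period with pairing, and shorter periods with phase separation or an insulating state. For some sizes the shorter period was only approximate.

Later work has concentrated on the ground state. Seidel and Lee [5] conjectured that every spin-gapped SU(2)-invariant Luttinger liquid has flux period $1/2$, and derived this by bosonization. Hastings [6] proved that a spin gap provides one trial state at $\Phi=1/2$ whose mean energy is exponentially close to the ground-state energy at $\Phi=0$. He noted that this state need not be a ground state. Watanabe [7] established insensitivity to a twist for a unique ground state with a gap to all excitations. Grover [8] recently proved charge and spin gaps for the strongly coupled Hubbard model, together with exponential bounds on the twist dependence of its ground-state energy.

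These results do not determine the extended flow, because the level being followed becomes an excited state of a gapless spectrum. We therefore ask two questions:

(i) Which part of the extended period follows from kinematics alone?

(ii) What do pairing, a Mott gap and phase separation impose on the flow of a large, possibly non-integrable system?

Both answers involve the following shifts of the crystal momentum $K$ and the flux:

$$
\mathsf S_n:\ (K,\Phi)\mapsto\Big(K-\frac{2\pi N}{nL},\ \Phi+\frac1n\Big),\qquad p_n=\frac{L}{\gcd(nL,N)} . \tag{1}
$$

When $\mathsf S_n$ is iterated, $K$ first returns after the flux has grown by $p_n$.

For (i), the shift $\mathsf S_1$ is an exact symmetry for every interaction. For (ii), we prove that a spin gap enforces $\mathsf S_2$ on every low-lying level, and that phase separation at large $J$ enforces $\mathsf S_N$. A Mott gap in the bipartite Hubbard model removes the flux dependence altogether.

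The main tool is Theorem 1. It replaces Hastings' single variational state by a two-sided matching of the entire low-energy spectrum, at each momentum and for every twist angle. The gap is assumed only at zero twist, and only for non-singlet states.

Section 2 treats the kinematics and Section 3 proves Theorem 1. We then turn to pairing (Section 4), the Mott insulator (Section 5) and phase separation (Section 6).

## 2. Flux and Momentum Counting

### 2.1 Models

The lattice has $L$ columns $x\in\mathbb Z_L$, each of $W\le L$ sites, and $T$ translates by one column. The Hamiltonian is $H=\sum_xh_x$ with $h_{x+1}=Th_xT^{-1}$.

Each $h_x$ is a sum of $W$ terms, one for each site of column $x$. A term is Hermitian, is even in the fermion operators, and acts within distance $R$ of its site, in columns $x,\dots,x+R$. We choose the energy unit so that every term has norm at most 1. All models of Ref. 4 have this form.

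A *density* $q_x=T^xq_0T^{-x}$ is a sum over column $x$ of even on-site Hermitian operators with integer spectrum. We require that every term of $H$ commute with $Q=\sum_xq_x$. Examples are $n_x$ and $n_{x\uparrow}-n_{x\downarrow}$.

We work in a subspace $\mathcal H$ of Fock space preserved by $T$, by the terms of $H$ and by the $q_x$. This allows us to fix $N$ or forbid double occupancy. The positive constants $C,c$ depend only on $R$ and the on-site norm of the density, and may change from line to line.

For a vector potential $a_x$ on the bonds $(x,x+1)$, put

$$
H(a)=\sum_xe^{i\Lambda_x}h_xe^{-i\Lambda_x},\qquad \Lambda_x=\sum_{l=1}^R(a_x+\dots+a_{x+l-1})\,q_{x+l}. \tag{2}
$$

Twisting preserves the norm and support of each term. With $\theta\cdot q=\sum_x\theta_xq_x$ and $(\nabla\theta)_x=\theta_{x+1}-\theta_x$, gauge covariance reads

$$
e^{i\theta\cdot q}H(a)e^{-i\theta\cdot q}=H(a+\nabla\theta). \tag{3}
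$$

Let $u=(1/L,\dots,1/L)$, and let $e_y$ be the unit potential on bond $y$. The uniformly twisted Hamiltonian $H_\phi=H(\phi u)$ commutes with $T$, whose eigenvalues we write as $e^{iK}$. The AB flux is the case $q_x=n_x$, $\phi=2\pi\Phi$.

### 2.2 The kinematic period

Set $\vartheta_x=x/L$ for $x=1,\dots,L$, so that $\nabla\vartheta=u-e_0$. Since $q_x$ has integer spectrum, $\Gamma=e^{2\pi i\vartheta\cdot q}$ satisfies

$$
\Gamma H_\phi\Gamma^\dagger=H_{\phi+2\pi},\qquad T\Gamma=\Gamma T\,e^{-2\pi iQ/L}. \tag{4}
$$

This is the momentum counting of Lieb, Schultz and Mattis and of Oshikawa [9].

For even $N$, let $E_1(K,\Phi)\le E_2(K,\Phi)\le\cdots$ be the levels with $N$ electrons, $S^z=0$ and momentum $K$. These curves make up the spectral flow. Further symmetries that commute with every $h_x$ and with the column densities, such as leg exchange, may also be resolved without changing any argument below.

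By (4), every $E_j$ is exactly invariant under $\mathsf S_1$, and so has period $p_1$ at fixed $K$.

A state followed continuously in $\Phi$ keeps its momentum. It can therefore return to its gauge copy only after a multiple of $p_1$. If it never meets another level of its sector, it also keeps its label $j$ and returns after exactly $p_1$.

For even $L$ and $N$, $p_1$ divides $L/2$. The halved period of a non-crossing level is then automatic, whatever the interaction.

### 2.3 How fast a level can climb

There are $LW$ terms, each twisted by an angle of order $\phi/L$. Hence $\|\partial_\phi^2H_\phi\|\le2\lambda^2$, where $\lambda^2=CW/L$. The next lemma is a version of Bloch's argument on persistent currents [10].

**Lemma 1.** *Let $\mathcal H'\subset\mathcal H$ be preserved by $\Gamma$ and all $H_\phi$. Let $E_*$ be the minimum over $\phi$ of its lowest level. For every unit vector $\psi\in\mathcal H'$,*

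$$
|\langle\partial_\phi H_\phi\rangle_\psi|\le2\lambda\sqrt{\langle H_\phi\rangle_\psi-E_*}. \tag{5}
$$

*For each ordered level $E(\phi)$ in a sector of $\mathcal H'$, the function $\sqrt{E(\phi)-E_*}$ is $\lambda$-Lipschitz. The lowest level of $\mathcal H'$ stays in $[E_*,E_*+\pi^2\lambda^2]$.*

*Proof.* The function $g(\phi)=\langle H_\phi\rangle_\psi-E_*$ obeys
$$0\le g(\phi+s)\le g(\phi)+sg'(\phi)+\lambda^2s^2$$
for all real $s$. The discriminant gives (5), so $\sqrt g$ is $\lambda$-Lipschitz. The min-max principle transfers this to the ordered levels. The last claim follows because the lowest level has period $2\pi$ by (4). ∎

## 3. Twisting a System Whose Low-Lying States Are Singlets

Let a compact group $G$ act unitarily, preserve $\mathcal H$ and commute with every term of $H$. Suppose that the $G$-average of each $q_x$ vanishes. We call $G$-invariant vectors singlets. The main example is spin rotation with $q_x=n_{x\uparrow}-n_{x\downarrow}$.

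**Theorem 1.** *Let $E_0$ be the ground-state energy of $H$ on $\mathcal H$. Suppose that all eigenstates below $\Theta=E_0+\Delta$ are singlets. Let*

$$0<\delta\le\min(1,\Delta/2),\qquad L/W\ge C\Delta/\delta^2,\qquad \epsilon=CL^5e^{-c\delta L},$$

*and let $P$ project on the levels of $H$ not exceeding $\Theta-\delta$. Then for every $|\phi|\le\pi$:*

*(a) There is a unitary $V_\phi$, commuting with $T$ and $Q$, such that*

$$\|(H_\phi V_\phi-V_\phi H)P\|\le\epsilon. \tag{6}$$

*(b) In every sector of $T$ and $Q$, the ordered levels of $H_\phi$ satisfy*

$$\big|\min(E_j(\phi),\Theta-2\delta)-\min(E_j(0),\Theta-2\delta)\big|\le2\epsilon\quad\text{for all }j. \tag{7}$$

Thus no low-lying level moves appreciably, and no additional level descends into the window. Nothing is assumed about the number or spacing of the singlets.

We use quasi-adiabatic continuation and Hastings' device of a compensating twist on the opposite side of the ring [6,11]. The time-averaged charge below plays the role of the dressed charge of Bachmann, Bols, De Roeck and Fraas [12]. The additional steps are a norm estimate on the whole gapless window (Section 3.3), the passage to a translation-invariant unitary (Section 3.4), and the exclusion of extra levels (Section 3.5).

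### 3.1 Time averages

Let $f$ be the normalized centered Gaussian of variance $\sigma^2$, and let $w(\tau)=\mathrm{sgn}(\tau)\int_{|\tau|}^\infty f$. With $O(\tau)=e^{i\tau H(a)}Oe^{-i\tau H(a)}$, define

$$\bar O(a)=\int f(\tau)O(\tau)\,d\tau,\qquad \hat O(a)=\int w(\tau)O(\tau)\,d\tau .$$

Integration by parts gives

$$\bar O=O+i[H(a),\hat O]. \tag{8}$$

Introduce the currents $j_x(a)=\partial H(a)/\partial a_x$ and the Hermitian operators $k_x=\hat j_x$. Differentiating (3) gives $i[H(a),q_x]=j_x-j_{x-1}$. Hence (8) yields $\bar q_x=q_x+k_x-k_{x-1}$, or

$$\sum_x(\nabla\theta)_x\,k_x=\theta\cdot q-\theta\cdot\bar q. \tag{9}$$

The operators $\bar q_x$, $\bar j_x$ and $k_x$ are gauge covariant in the sense of (3).

Define $V_\phi$ by $V_0=1$ and
$$\partial_\phi V_\phi=\frac iL\sum_xk_x(\phi u)\,V_\phi .$$
Its generator is built from $H_\phi$ and $\partial_\phi H_\phi=L^{-1}\sum_xj_x$, so $V_\phi$ commutes with $T$ and $Q$. By (8),

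$$\partial_\phi\big(V_\phi^\dagger H_\phi V_\phi\big)=V_\phi^\dagger\,\frac1L\sum_x\bar j_x(\phi u)\,V_\phi. \tag{10}$$

### 3.2 Two estimates

From now on $O_x$ denotes either $q_x$ or $j_x(a)$, so $\|O_x\|\le CW$.

*The gap.* The current $j_x(0)$ is a sum of commutators of densities with $G$-invariant terms. Thus at $a=0$ both choices of $O_x$ have zero $G$-average, and have no matrix elements between singlets. It follows that $O_xP=\Pi O_xP$, where $\Pi$ projects on energies at least $\Theta$. For $s>0$, therefore,
$$\|e^{-sH}O_xPe^{sH}\|\le e^{-s\delta}\|O_x\|.$$
Shift the integration contour in $\bar O_x(0)P$ to $\tau+is$. Using $|f(\tau+is)|=f(\tau)e^{s^2/2\sigma^2}$ and choosing $s=\sigma^2\delta$, we obtain

$$\|\bar O_x(0)P\|\le e^{-\sigma^2\delta^2/2}\|O_x\|. \tag{11}$$

*Locality.* Let $r=\lfloor L/10\rfloor$, and let $I_x$ be the columns within distance $r$ of $x$. The hypotheses imply $r\ge R$ and $\delta L\ge1$.

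Keep only those twisted $h_y$ whose columns lie in $I_x$. By the Lieb-Robinson bound for even fermionic interactions [13], this changes $O_x(\tau)$ by at most $CWe^{v|\tau|-r}$ in norm. The constant $v$ depends only on $R$, and the bound is uniform in $a$.

Denote the averages formed with this truncated evolution by $\bar O_x^\circ$ and $k_x^\circ$. They are even, gauge covariant and supported in $I_x$. They depend on $a$ only inside $I_x$.

Choose $\sigma^2=r/(2v\delta)$ and split the time integrals at $|\tau|=r/2v$. The inner parts carry a factor $e^{-r/2}$. The Gaussian tails, and also (11), carry a factor $e^{-r\delta/4v}$. Moreover $\int|w|\le C\sigma\le CL$. With $\eta=e^{-c\delta L}$, we conclude that

$$\|\bar O_x(0)P\|\le CW\eta,\qquad\|\bar O_x-\bar O_x^\circ\|\le CW\eta,\qquad\|k_x-k_x^\circ\|\le CWL\eta. \tag{12}$$

### 3.3 Twist on one bond

Define $U_\phi$ by $U_0=1$ and $\partial_\phi U_\phi=ik_0^\circ(\phi e_0)U_\phi$. It is supported in $I_0$. We claim that for every $x$,

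$$\|\bar O_x(\phi e_0)\,U_\phi P\|\le CW^2L\eta. \tag{13}$$

Suppose first that $I_x$ and $I_0$ are disjoint. Then $\bar O_x^\circ(\phi e_0)=\bar O_x^\circ(0)$, and this operator commutes with $U_\phi$. So (13) follows from (12).

Otherwise put $y=\lfloor L/2\rfloor$, so that $I_y$ is disjoint from both $I_0$ and $I_x$. Let $\theta$ be the indicator function of columns $1,\dots,y$, so that $\nabla\theta=e_0-e_y$. By (9) and gauge covariance, the unitary
$$Y_\phi=e^{i\phi\theta\cdot q}\,e^{-i\phi\theta\cdot\bar q(0)}$$
solves
$$\partial_\phi Y_\phi=i\big[k_0(\phi\nabla\theta)-k_y(\phi\nabla\theta)\big]Y_\phi .$$

Replace this generator by $k_0^\circ(\phi e_0)-k_y^\circ(-\phi e_y)$. By Duhamel's formula and (12), the solution changes by at most $CWL\eta$. The two parts of the new generator have disjoint supports. The new solution is therefore $U'_\phi U_\phi$, with $U'_\phi$ a unitary supported in $I_y$.

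Also,
$$\|e^{-i\phi\theta\cdot\bar q(0)}P-P\|\le\pi\|\theta\cdot\bar q(0)P\|\le CWL\eta .$$
Combining these two facts gives

$$\|U_\phi P-U_\phi'^{\,\dagger}e^{i\phi\theta\cdot q}P\|\le CWL\eta. \tag{14}$$

Bond $y$ lies outside $I_x$, so
$$\bar O_x^\circ(\phi e_0)=\bar O_x^\circ(\phi\nabla\theta)=e^{i\phi\theta\cdot q}\,\bar O_x^\circ(0)\,e^{-i\phi\theta\cdot q}.$$
This operator commutes with $U'_\phi$. Acting on the second term in (14), it gives $U_\phi'^{\,\dagger}e^{i\phi\theta\cdot q}\bar O_x^\circ(0)P$, whose norm is at most $CW\eta$. Together with (12), (14) and $\|\bar O_x^\circ\|\le CW$, this proves (13).

### 3.4 Twist spread over the ring

Put $\Psi_\phi=e^{i\phi\vartheta\cdot q}U_\phi P$. Since $e_0+\nabla\vartheta=u$, gauge covariance turns (13) into

$$\|\bar O_x(\phi u)\Psi_\phi\|\le CW^2L\eta. \tag{15}$$

Differentiate $\Psi_\phi$ and use (9) with $\theta=\vartheta$. With all operators evaluated at $a=\phi u$,

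$$\partial_\phi\Psi_\phi=i(\vartheta\cdot q+k_0^\circ)\Psi_\phi=\frac iL\sum_xk_x\Psi_\phi+i(\vartheta\cdot\bar q+k_0^\circ-k_0)\Psi_\phi .$$

The last term has norm at most $CW^2L^2\eta$, by (12) and (15). Duhamel's formula then gives $\|\Psi_\phi-V_\phi P\|\le CW^2L^2\eta$. Using (15) for the currents, we find
$$\|\bar j_x(\phi u)V_\phi P\|\le CW^3L^2\eta .$$
Integrating (10) and using $W\le L$ proves (a).

### 3.5 Absence of extra levels

Write $\tilde H=V_\phi^\dagger H_\phi V_\phi$. By (a), $\tilde H$ differs by at most $2\epsilon$ from the block-diagonal operator
$$B=PHP+(1-P)\tilde H(1-P).$$
We show that the second block of $B$ is bounded below by $\Theta-2\delta$.

Take a unit vector $\psi$ with $P\psi=0$. With $E_*$ as in Lemma 1 for $\mathcal H'=\mathcal H$, put $g(\phi)=\langle\tilde H\rangle_\psi-E_*$.

By (10), $g'$ is the $f$-average of $\langle\partial_\phi H_\phi\rangle$ over the states $e^{-i\tau H_\phi}V_\phi\psi$. All these states have mean energy $g+E_*$. Hence (5) gives $|g'|\le2\lambda\sqrt g$, and $\sqrt g$ is $\lambda$-Lipschitz.

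Let $b=\sqrt{\Theta-\delta-E_*}$. Since $g(0)\ge b^2$, we get
$$g(\phi)\ge b^2-2\pi\lambda b .$$
Lemma 1 gives $b^2\le\Delta+\pi^2\lambda^2$. The condition $L/W\ge C\Delta/\delta^2$ therefore ensures $2\pi\lambda b\le\delta$, which is the required bound.

Thus $B$ and $H$ have identical levels below $\Theta-2\delta$ in every sector, counted with multiplicity. Weyl's inequality applied to $\tilde H-B$ proves (b). ∎

## 4. Spin-Gapped $t$-$J$ and Hubbard Models

Let every term conserve $N$ and be invariant under spin rotations. Let $E_0$ be the $N$-electron ground-state energy at $\Phi=0$, and let $K_0$ be the momentum of a ground state. Let $E_0+\Delta_s$ be the lowest level with $S\ge1$ at $\Phi=0$. Write
$$[E]=\min(E,\ E_0+\Delta_s-3\delta).$$

**Theorem 2.** *Let $0<\delta\le\min(1,\Delta_s/4)$ and $L/W\ge C\Delta_s/\delta^2$. For all $j$, $K$ and $\Phi$,*

$$\Big|\big[E_j(K-\pi N/L,\ \Phi+\tfrac12)\big]-\big[E_j(K,\Phi)\big]\Big|\le2\epsilon, \tag{16}$$

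$$\Big|\big[E_j(K,\Phi+p_2)\big]-\big[E_j(K,\Phi)\big]\Big|\le2\epsilon,\qquad p_2=\frac L{\gcd(2L,N)}. \tag{17}$$

*If also $L/W\ge Cp_1^2/\delta$, then $E_1(K_0,\Phi)$ lies below the cap for all $\Phi$, and (17) holds for this curve without brackets.*

For a chain or ladder at fixed rational filling, $p_1$ is independent of $L$. The last condition then holds for all large $L$.

### 4.1 Proof

Apply Lemma 1 for the AB flux, first to the whole $N$-electron space and then to its $S\ge1$ subspace. Each of the two lowest levels moves by at most $\pi^2\lambda^2\le\delta$.

At every $\Phi$, all states below $\Theta=E_0+\Delta_s-\delta$ are therefore singlets. The distance from $\Theta$ to the ground state lies between $2\delta$ and $\Delta_s$. The AB flux preserves spin rotations, so Theorem 1 applies to the Hamiltonian at flux $\Phi$, with $q_x=n_{x\uparrow}-n_{x\downarrow}$. A spin twist $\phi=\pi$ thus moves each capped level by at most $2\epsilon$.

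Next apply (4) with the density $n_{x\downarrow}$. Since
$$\pi(n_{x\uparrow}-n_{x\downarrow})+2\pi n_{x\downarrow}=\pi n_x,$$
this maps the spin-twisted Hamiltonian onto the one with AB flux $\Phi+\frac12$. In the sector $S^z=0$ it shifts $K$ by $-2\pi N_\downarrow/L=-\pi N/L$. This proves (16).

The number $2p_2$ is an integer. The map $\mathsf S_2^{2p_2}$ consists of exact shifts $\mathsf S_1=\mathsf S_2^2$ and at most one further $\mathsf S_2$. This gives (17).

Finally, by the exact period $p_1$ we may take $|\Phi|\le p_1/2$. Lemma 1 then yields
$$E_1(K_0,\Phi)-E_0\le\pi^2\lambda^2(1+p_1)^2<\delta\le\Delta_s-3\delta .$$
This proves the last claim. ∎

### 4.2 Consequences

Minimizing (16) over $K$ shows that the ground-state energy has period $1/2$ up to $2\epsilon$, at every flux. This is the periodicity conjectured by Seidel and Lee, here for arbitrary finite-range lattice models.

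The gap hypothesis is known to hold at finite density. Consider the attractive Hubbard model with coordination number $z$ and $|U|>2(1+\sqrt2)z|t|$. Grover [8] proved that, at any chemical potential, a state with $|N_\uparrow-N_\downarrow|=m$ lies at least $m\Delta_G$ above the ground state, where
$$\Delta_G=\sqrt{(|U|/2-z|t|)^2-2z^2t^2}.$$
Hence $\Delta_s\ge2\Delta_G$ for every $N$ that occurs in a grand-canonical ground state, and Theorem 2 needs no spectral assumption there.

The arithmetic of (1) also matches the $t$-$J$ data of Ref. 4, although those sizes are too small for our error bound to be informative.

| System | $N$ | $p_1$ | $p_2$ | Shortest period reported in Ref. 4 |
|---|---|---|---|---|
| chain, $L=8$ | 4 | 2 | 2 | 2 |
| chain, $L=10$ | 4 | 5 | 5/2 | 5/2, approximate |
| chain, $L=12$ | 4 | 3 | 3 | 3 |
| ladder, $L=8$ | 2 | 4 | 4 | 4 |
| ladder, $L=8$ | 4 | 2 | 2 | 2 |
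| ladder, $L=6$ | 4 | 3 | 3/2 | 3/2, approximate |
| quarter-filled ladder | $L$ | 1 | 1 | 1 |

The reported period is always $p_2$, and it is approximate precisely when $p_2\ne p_1$. Only in those cases does the repetition of the spectrum go beyond gauge invariance. Relation (16), by contrast, is a nontrivial test for every $L$.

### 4.3 Limits of the theorem

*No spin gap.* Take a free chain with $N=4m+2<2L$. Its ground-state energy is $E_0=-4t\sin(\pi N/2L)/\sin(\pi/L)$ at $\Phi=0$, and $E_0\cos(\pi/L)$ at $\Phi=1/2$. The shift $\mathsf S_2$ is violated by at least $4t\sin(\pi N/2L)\tan(\pi/2L)$, which is of order $1/L$ at fixed density.

*Size of the error.* Two electrons on an attractive Hubbard ring have energy $-4t\cosh\kappa$ at $(K,\Phi)=(0,0)$, where
$$|U|=4t\sinh\kappa\,\tanh(\kappa L/2).$$
At $(-2\pi/L,\frac12)$ the relative wave function is antiperiodic, and $\tanh$ is replaced by $\coth$. The energy difference is asymptotic to a nonzero multiple of $e^{-\kappa L}$. The error in (16) therefore cannot decay faster than exponentially in general.

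## 5. Half-Filled Hubbard Model

Consider the Hubbard model with even $L$, real hopping between the two sublattices of a bipartite lattice, and interaction $U\sum_i(n_{i\uparrow}-\frac12)(n_{i\downarrow}-\frac12)$. Let $E_0$ be its half-filled ground-state energy at $\Phi=0$. Let $E_0+\Delta_c$ be the lowest energy with even $N\ne LW$.

**Theorem 3.** *Let $0<\delta\le\min(1,\Delta_c/2)$ and $L/W\ge C\Delta_c/\delta^2$. At half filling, each level $E_j(K,\Phi)$, capped at $E_0+\Delta_c-2\delta$, stays within $2\epsilon$ of its zero-flux value for all $\Phi$.*

*Proof.* Let $\mathcal H$ be the $S^z=0$ subspace of Fock space. Let $G$ be the pseudospin SU(2) of Yang and Zhang [14], generated by $\sum_i\pm c_{i\uparrow}^\dagger c_{i\downarrow}^\dagger$ with sublattice signs, and by its adjoint.

This group commutes with each hopping bond and each interaction term. The density $q_x=n_x-W$ is twice a pseudospin component, so its $G$-average vanishes.

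Every nontrivial multiplet contains a state with $N\ne LW$. All states below $E_0+\Delta_c$ are therefore pseudospin singlets, and Theorem 1 applies. The twist generated by $q_x$ is the AB flux. Since $Q=0$ at half filling, (4) extends the result from $|\Phi|\le\frac12$ to all $\Phi$ at the same $K$. ∎

This establishes Kohn's insensitivity criterion [15] for the entire spin spectrum below the Mott gap, whether or not that spectrum is gapped. For the ground-state energy it was known from the Bethe ansatz for the chain [16] and at strong coupling [8]. For $U>2(1+\sqrt2)z|t|$, Grover's charge-gap bound gives $\Delta_c\ge2\Delta_G$.

A charge gap without the non-abelian symmetry does not give exponential accuracy. Take spinless fermions on $L=2N+1$ sites, with hopping $t$, chemical potential $\mu\ge9t$, and adjacent occupation forbidden.

With $N-m$ particles there are $2m+1$ bonds with both ends empty, and each permits at most two hops. The hopping operator thus has norm at most $2t(2m+1)$. Every sector with $m\ge1$ consequently lies at least $t$ above the $N$-particle sector, and larger particle numbers are excluded.

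The $L$ configurations with $N$ particles form a single cycle under hopping. Their levels are $-\mu N-2t\cos(k+2\pi\Phi/L)$, with $k$ running over either the even or the odd multiples of $\pi/L$. The ground-state energies at $\Phi=0$ and $\Phi=\frac12$ then differ by $2t[1-\cos(\pi/L)]$, which is of order $L^{-2}$.

## 6. 1D $t$-$J$ Model for $J>16t$

Consider the $t$-$J$ ring with $t>0$, even $N\ge2$ and $M=L-N\ge2$ holes. Let $\mathcal E_m$ be the ground-state energy of the open spin chain $J\sum_{i=1}^{m-1}(\mathbf S_i\cdot\mathbf S_{i+1}-\frac14)$. Define $\gamma,\alpha>0$ by
$$\gamma=\frac J{16}-t,\qquad\cosh\alpha=1+\frac\gamma{2t}.$$
In this section $[E]=\min(E,\mathcal E_N+\gamma)$, and $C'$ depends only on $t$ and $J$.

**Theorem 4.** *For $J>16t$, any power of $\mathsf S_N$ changes each $[E_j(K,\Phi)]$ by at most $C'Ne^{-\alpha(L-N)}$. In particular, the flow at fixed $K$ has period $p_N=L/N$ to this accuracy. The lowest level lies below the cap for all $K$ and $\Phi$.*

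The proof makes Sutherland's center-of-mass picture quantitative by a Combes-Thomas estimate [17].

*Binding.* Let $\nu$ be the number of clusters of consecutive electrons. Let $d$ be the number of holes outside a longest run of holes. A hop changes $d$ by at most 1, and $d=0$ exactly when $\nu=1$.

Joining two rotation-averaged ground states gives $\mathcal E_{m+m'}\le\mathcal E_m+\mathcal E_{m'}-J/4$. The exchange energy is therefore at least $\mathcal E_N+(\nu-1)J/4$.

After conjugation by $e^{\alpha d}$, the Hermitian part of a hopping term is at least $-t\cosh\alpha$ times the projector on exactly one electron on that bond. These projectors sum to $2\nu$.

Let $\Pi$ project on $\nu\ge2$, and put $A=\Pi e^{\alpha d}He^{-\alpha d}\Pi$, where $H$ now includes the flux. Since $J/4\ge2t\cosh\alpha$, on the range of $\Pi$ we have
$$\mathrm{Re}\,A\ge\mathcal E_N+J/4-4t\cosh\alpha=\mathcal E_N+2\gamma .$$

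Let $P$ project on energies at most $\mathcal E_N+\gamma$, and put $Y=e^{\alpha d}\Pi P$. Then
$$AY-YH=-F,\qquad F=e^\alpha\,\Pi H(1-\Pi)P .$$
A one-cluster state has two hops and a two-cluster state has four, so the Schur test gives $\|F\|\le3te^\alpha$. Hence
$$Y=-\int_0^\infty e^{-sA}Fe^{sH}\,ds,\qquad\|Y\|\le3te^\alpha/\gamma .$$

Let $\chi$ project on configurations containing a run of at least $M/2+1$ holes. On its complement $d>M/2-1$, so
$$\|(1-\chi)P\|\le\rho:=C'e^{-\alpha M/2}.$$

*Restriction to $\chi$.* We have $\|H\|\le(2t+J)N$, so the theorem is trivial unless $\rho^2\le\frac12$. Let $E_j^\chi$ be the levels of $H$ compressed to the range of $\chi$ in the given sector. Min-max gives $E_j\le E_j^\chi$.

Suppose $E_j\le\mathcal E_N+\gamma$, and take a unit vector $\psi$ in the span of the first $j$ eigenvectors. Both $\psi$ and $(H-E_j)\psi$ lie in the range of $P$. Expanding $\chi=1-(1-\chi)$ gives
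$$\langle\chi\psi,(H-E_j)\chi\psi\rangle\le6\|H\|\rho^2,\qquad\|\chi\psi\|^2\ge1-\rho^2 .$$
Therefore, for all $j$,

$$[E_j]\le[E_j^\chi]\le[E_j]+12\|H\|\rho^2. \tag{18}$$

*Center of mass.* On the range of $\chi$ the long run of holes is unique. Cut the ring there and let $X$ be the mean electron position, which is defined modulo $L$.

After one hop that run still contains at least $M/2$ holes, so no other run can become the long one. A hop within the range of $\chi$ thus changes $X$ by $\pm1/N$.

Conjugation by $e^{2\pi iX/L}$ consequently raises the flux in $\chi H\chi$ by $1/N$ and lowers $K$ by $2\pi/L$. The levels $E_j^\chi$ are exactly invariant under $\mathsf S_N$, and (18) proves the estimate.

Finally, take a single cluster in its spin ground state and project it onto momentum $K$. Its $L$ translates are orthogonal, and every hop produces two clusters. Its mean energy is therefore $\mathcal E_N$, so $E_1(K,\Phi)\le\mathcal E_N$. ∎

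For $N=4$ and even $L$ one has $p_2=p_4=L/4$. The period of a four-electron flow therefore cannot distinguish two pairs from one droplet.

## 7. Concluding Remarks

We have established the following periods for the spectrum at fixed momentum:

1. $L/\gcd(L,N)$, exactly, for every interaction.
2. $L/\gcd(2L,N)$ below a spin gap.
3. No flux dependence below the Mott gap of the bipartite Hubbard model.
4. $L/N$ for the low-lying levels of the $t$-$J$ chain with $J>16t$.

The last three hold level by level with exponentially small errors.

The theorems concern ordered levels. These coincide with the adiabatic flow lines of Ref. 4 when there are no exact crossings within a sector. At such crossings, which occur in integrable models, a continued line can leave the low-energy window and have a longer period. We have not proved the absence of crossings in any particular non-integrable model.

We also do not claim the converse implications, or that the listed periods are always the least ones. Section 2.2 shows that a shortened period can be purely kinematic. The relation that distinguishes a spin-gapped ring from free electrons is (16).

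The example in Section 5 leaves a natural problem for future work. When only an abelian charge is gapped, as for pairing without spin symmetry, exponential accuracy can fail, and the optimal general error bound remains to be determined.

## References

1. N. Byers and C. N. Yang, Phys. Rev. Lett. **7**, 46 (1961).
2. B. Sutherland, Phys. Rev. Lett. **74**, 816 (1995).
3. K. Kusakabe and H. Aoki, J. Phys. Soc. Jpn. **65**, 2772 (1996).
4. R. Arita, K. Kusakabe, K. Kuroki and H. Aoki, arXiv:cond-mat/9610199.
5. A. Seidel and D.-H. Lee, arXiv:cond-mat/0312106 and arXiv:cond-mat/0402663.
6. M. B. Hastings, J. Stat. Mech. (2007) P05010, arXiv:cond-mat/0612538.
7. H. Watanabe, arXiv:1803.06558.
8. T. Grover, arXiv:2612.19847; the gap bounds are Eqs. (2) and (10).
9. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961); M. Oshikawa, Phys. Rev. Lett. **84**, 1535 (2000).
10. D. Bohm, Phys. Rev. **75**, 502 (1949).
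11. M. B. Hastings, Phys. Rev. B **69**, 104431 (2004); M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).
12. S. Bachmann, A. Bols, W. De Roeck and M. Fraas, Commun. Math. Phys. **375**, 1249 (2020).
13. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).
14. C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B **4**, 759 (1990).
15. W. Kohn, Phys. Rev. **133**, A171 (1964).
16. C. A. Stafford and A. J. Millis, Phys. Rev. B **48**, 1409 (1993).
17. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
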